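\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathscr E}
\newcommand{\A}{\mathscr A}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\vv}{\varepsilon}
\allowdisplaybreaks

\title{\bf Optimal Perturbations of Super Poincar\'e Inequalities for L\'evy Type Dirichlet Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Wang and Wang gave a growth condition under which the super Poincar\'e inequality of a jump form of finite range survives an unbounded perturbation. For infinite range they needed a further summability assumption on the long jumps. We prove that the growth condition alone suffices for every range. For rate functions of at least power growth with exponent $p>1$, we show that this condition cannot be relaxed, and we find the optimal perturbed rate function. On an unbounded space every power rate has $p>1$. We also show that the weak Poincar\'e inequality survives every locally bounded perturbation.
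\end{abstract}

\noindent AMS subject classification: 60J76, 47G20, 39B62.\\
Keywords: super Poincar\'e inequality; weak Poincar\'e inequality; non-local Dirichlet form; perturbation; optimal rate function.

\section{Introduction}

A functional inequality is often proved first for a smooth measure and then carried over to rougher ones by a perturbation theorem. Bounded changes of the potential are handled by the argument of Holley and Stroock \cite{HS}. For diffusions, unbounded changes have been treated under gradient conditions \cite{AS,CG} and, by Bakry, Ledoux and Wang \cite{BLW}, under conditions on the growth of the perturbation only. See \cite{CCG} for recent results on weak inequalities.

For jump processes there are direct criteria for particular kernels \cite{CW,WW}, and Nash inequalities for lattice models with degenerate weights \cite{ACSY}. The general perturbation theory is due to Chen, Wang and Wang \cite{CWW}, whose results are, as far as we know, still the strongest of their kind. They extended the growth condition of \cite{BLW} to jumps of finite range. Their main theorem allows infinite range, at the price of a summability condition, called (A2) there, which ties the perturbation to the mass of the long jumps. Our purpose is to remove this condition and to determine the best possible conclusion.

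We work in the framework of \cite{CWW}. Let $\mu$ be a Borel probability measure on a Polish space $(E,d)$, and let $q\ge0$ be a measurable function on $E\times E$ such that, for a constant $\lambda>0$,
\begin{equation}\label{lam}
\int_E\big(1\wedge d(x,y)^2\big)q(x,y)\,\mu(\dd y)\le\lambda,\qquad x\in E.
\end{equation}
The kernel $q$ need not be symmetric. Put
$$\Gamma(f)(x)=\int_E(f(x)-f(y))^2q(x,y)\,\mu(\dd y),$$
and let $\A$ be the set of bounded measurable $f$ for which $\Gamma(f)$ is bounded. It is an algebra, is stable under composition with Lipschitz maps of $\R$, and contains the bounded Lipschitz functions. For measurable $V:E\to\R$ with $\mu(\e^V)<\infty$, set
$$\mu_V=\e^V\mu,\qquad \E(f)=\mu(\Gamma(f)),\qquad \E_V(f)=\mu_V(\Gamma(f)).$$
We do not normalize $\mu_V$ unless we say so. The closures of $(\E,\A)$ in $L^2(\mu)$ and of $(\E_V,\A)$ in $L^2(\mu_V)$ are conservative symmetric Dirichlet forms. All inequalities below are stated for $f\in\A$ and extend to these closures.

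Suppose that the super Poincar\'e inequality of \cite{W00},
\begin{equation}\label{sp}
\mu(f^2)\le r\E(f)+\beta(r)\mu(|f|)^2,\qquad r>0,
\end{equation}
holds with a non-increasing function $\beta$. Taking $f=1$ shows that $\beta\ge1$. We ask for which $V$ one has
\begin{equation}\label{spV}
\mu_V(f^2)\le r\E_V(f)+\beta_V(r)\mu_V(|f|)^2,\qquad r>0,
\end{equation}
and with which $\beta_V$, or at least the defective Poincar\'e inequality
\begin{equation}\label{dp}
\mu_V(f^2)\le C_1\E_V(f)+C_2\mu_V(|f|)^2 .
\end{equation}
Call $q$ \emph{irreducible} if every measurable $f$ with $\Gamma(f)=0$ a.e.\ is a.e.\ constant. In this case $\E_V$ is irreducible by Fatou's lemma. For a conservative irreducible symmetric Dirichlet form on a probability space, the defective Poincar\'e inequality implies the tight one \cite[Corollary 1.2]{W14}; see also \cite{Mi}. Hence, for irreducible $q$, \eqref{dp} implies
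\begin{equation}\label{pi}
\inf_{c\in\R}\mu_V((f-c)^2)\le C\E_V(f).
\end{equation}
Irreducibility is needed here even for $V=0$, and it has to be understood in the corresponding statements of \cite{CWW} as well.

Theorem \ref{T1} proves the finite range criterion of \cite{CWW} for every kernel satisfying \eqref{lam}. Theorem \ref{T2} assumes a lower power bound on the growth of $\beta$. It replaces the growth condition on $V$ by a distributional one and gives a smaller $\beta_V$. Roughly, if $1/b(u)\le\e^V\le a(u)$ away from a set of measure $1/\beta(u)$, then
$$\beta_V\big(u\,a(u)b(u)\big)\approx\beta(u)/a(u).$$
Theorem \ref{T3} shows that the condition and this rate are both optimal, for every choice of $a$, $b$ and of such a $\beta$. Section 3 treats the weak Poincar\'e inequality.

The decomposition into annuli and the reduction by a bounded perturbation come from \cite{BLW,CWW}. We combine them with the IMS partition of unity \cite{CFKS} and with the slicing method of Maz'ya \cite{Ma}; see also \cite{BCLS,BCR,W00}. The new point is to slice a function according to the \emph{measure} of its level sets, and to compare $\E$ with $\E_V$ on a different ball for each slice. The jumps which start outside that ball can then be absorbed by \eqref{lam} alone.

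\section{Perturbations of the super Poincar\'e inequality}

Fix $o\in E$, and write $\rho=d(o,\cdot)$, $T(t)=\mu(\rho>t)$ and $\beta^{-1}(s)=\inf\{r>0:\beta(r)\le s\}$, with $\inf\emptyset=\infty$. Since $|f|\in\A$ and $\Gamma(|f|)\le\Gamma(f)$, it is enough to prove \eqref{spV} and \eqref{dp} for $f\ge0$. By the Cauchy--Schwarz inequality, \eqref{sp} gives
\begin{equation}\label{fk}
\mu(h^2)\le2r\E(h)\quad\text{if } h\in\A \text{ and } \beta(r)\mu(h\ne0)\le\tfrac12 .
\end{equation}

\subsection{Growth conditions for jumps of arbitrary range}

Let $V$ be bounded on balls. We assume that $T(t)>0$ for all $t$, since otherwise $V$ is essentially bounded. For $n\ge1$ put
$$A_n=\sup_{\rho\le n+1}\e^{V},\qquad B_n=\sup_{\rho\le n+2}\e^{-V},\qquad
u_n=\beta^{-1}\Big(\frac1{2T(n-1)}\Big),\qquad \vv_n=\sup_{m\ge n}u_mA_mB_m .$$
Note that $A_nB_n\ge1$.

\begin{thm}\label{T1}
Assume \eqref{sp}.
\begin{itemize}
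\item[$(1)$] If $t>0$ and $\vv_n\le t\le 1/(500\lambda)$, then
\begin{equation}\label{main1}
\mu_V(f^2)\le200\,t\,\E_V(f)+8A_nB_n^2\,\beta\Big(\frac t{A_nB_n}\Big)\mu_V(|f|)^2 .
\end{equation}
In particular, the super Poincar\'e inequality \eqref{spV} holds whenever $\vv_n\to0$.
\item[$(2)$] If $\vv_n<\infty$ for some $n$, then \eqref{dp} holds. If moreover $q$ is irreducible, then \eqref{pi} holds.
\end{itemize}
\end{thm}

The hypotheses of \cite{CWW} are expressed through
$$\vv_{n,k}=\sup_{m\ge n}u_m\e^{K_{m,k}},\qquad K_{m,k}=\sup_{\rho\le m+2}V-\inf_{\rho\le m+k+2}V .$$
Clearly $\vv_n\le\vv_{n,k}$ for all $k\ge1$. Both \cite[Theorem 2.1]{CWW} and the infinite range theorem of \cite[\S2.2]{CWW} assume, among other things, that $\inf_{n,k}\vv_{n,k}=0$ for \eqref{spV}, and that this infimum is finite for \eqref{pi}. Theorem \ref{T1} shows that their remaining assumptions on the jumps can be dropped. For small $r$, the rate given by \eqref{main1} is at least as good, up to numerical constants, as the one obtained there for finite range. Example \ref{E1} shows that (A2) is a real restriction.

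The proof uses two lemmas.

\begin{lem}\label{L1}
Let $0\le f\in\A$ and $s\in(0,1]$. For $j\ge0$ put
$$s_j=2^{-j}s,\quad \tau_j=\inf\{t\ge0:\mu(f>t)\le s_j\},\quad \Delta_j=\tau_{j+1}-\tau_j,\quad f_j=(f-\tau_j)^+\wedge\Delta_j .$$
Then $\mu(f\ge\tau_j)\ge s_j$, and
\begin{equation}\label{slice}
\mu(f_j>0)\le s_j,\qquad \mu(f_j=\Delta_j)\ge \frac{s_j}2,\qquad \sum_{j\ge0}\E_V(f_j)\le\E_V(f).
\end{equation}
If $\nu\ll\mu$ is a measure with $\nu(f_j>0)\le M_j$, where $M_{j+1}\le M_j/\gamma$ for some $\gamma>1$, then
\begin{equation}\label{hardy}
\nu\big([(f-\tau_0)^+]^2\big)\le\frac{\sqrt\gamma+1}{\sqrt\gamma-1}\sum_{j\ge0}M_j\Delta_j^2 .
\end{equation}
\end{lem}

\begin{proof}
By the definition of $\tau_j$ we have $\mu(f>\tau_j)\le s_j\le\mu(f\ge\tau_j)$. This gives the first two claims in \eqref{slice}. The third follows from $\sum_j|f_j(x)-f_j(y)|\le|f(x)-f(y)|$. Since $\mu(f>\lim_j\tau_j)=0$, we have $(f-\tau_0)^+=\sum_jf_j$ a.e. Finally,
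$$\nu(f_if_j)\le\Delta_i\Delta_jM_{i\vee j}\le\tfrac12\gamma^{-|i-j|/2}\big(M_i\Delta_i^2+M_j\Delta_j^2\big),$$
and summing over $i,j$ yields \eqref{hardy}.
\end{proof}

\begin{lem}\label{L2}
Let $n,t$ be as in Theorem $\ref{T1}(1)$, and let $m\ge n$. Let $s\in(0,1]$ be such that
\begin{equation}\label{fks}
\mu(h^2)\le\frac{2t}{A_mB_m}\E(h)\quad\text{for all }h\in\A\text{ with }\mu(h\ne0)\le s .
\end{equation}
If $0\le f\in\A$ vanishes on $\{\rho\ge m+1\}$, then, with $\tau_0$ as in Lemma $\ref{L1}$,
$$A_m\,\mu\big([(f-\tau_0)^+]^2\big)\le48\,t\,\E_V(f).$$
\end{lem}

\begin{proof}
Fix $j$, and let $l$ be the smallest integer $l\ge m$ with $T(l)<s_j$. We first claim that
\begin{equation}\label{a1}
\mu(f_j^2)\le\frac{2t}{A_lB_l}\E(f_j).
\end{equation}
If $l=m$, this is \eqref{fks}. If $l>m$, then $\mu(f_j>0)\le s_j\le T(l-1)$. So \eqref{fk} applies with every $r>u_l$, and $u_l\le t/(A_lB_l)$.

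On $\{\rho\le l+2\}$ we have $1\le B_l\e^V$. If $\rho(x)>l+2$, then $f_j(x)=0$, and $f_j(y)\ne0$ forces $d(x,y)>1$. Hence $\Gamma(f_j)(x)\le\lambda\Delta_j^2$ by \eqref{lam}. As $T(l+2)<s_j$, it follows that
\begin{equation}\label{a2}
\E(f_j)\le B_l\E_V(f_j)+\lambda s_j\Delta_j^2 .
\end{equation}
From \eqref{slice}, \eqref{a1}, \eqref{a2} and $A_lB_l\ge1$ we get
$$\tfrac12s_j\Delta_j^2\le\frac{2t}{A_l}\E_V(f_j)+2\lambda t\,s_j\Delta_j^2 .$$
Since $2\lambda t\le\frac14$ and $A_l\ge A_m$, this gives $A_ms_j\Delta_j^2\le8t\E_V(f_j)$. Now use \eqref{slice}, and \eqref{hardy} with $\nu=\mu$, $M_j=s_j$ and $\gamma=2$. The constant in \eqref{hardy} is then $3+2\sqrt2<6$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{T1}$]
(1) Let $f\ge0$. For $m\ge n$ put
$$\chi_m=\cos\Big(\frac\pi2(\rho\vee n-m)\Big)1_{\{|\rho\vee n-m|<1\}} .$$
Then $\sum_{m\ge n}\chi_m^2=1$. The vector $(\chi_m)_{m\ge n}\in\ell^2$ has non-negative entries and is $\frac\pi2$-Lipschitz as a function of $\rho$. Therefore
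$$\sum_{m\ge n}(\chi_m(x)-\chi_m(y))^2\le\frac{\pi^2}4\big(1\wedge d(x,y)^2\big).$$
Writing $(f\chi_m)(x)-(f\chi_m)(y)=(f(x)-f(y))\chi_m(y)+f(x)(\chi_m(x)-\chi_m(y))$, we obtain
\begin{equation}\label{ims}
\sum_{m\ge n}\E_V(f\chi_m)\le2\E_V(f)+5\lambda\mu_V(f^2).
\end{equation}

For $m>n$, the function $f\chi_m$ vanishes outside $\{m-1<\rho<m+1\}$. By \eqref{fk}, condition \eqref{fks} holds with $s=T(m-1)$, and for this $s$ we have $\tau_0=0$. Lemma \ref{L2} gives
$$\mu_V(f^2\chi_m^2)\le48\,t\,\E_V(f\chi_m).$$

For $m=n$, put $g=f\chi_n$ and $\bar\beta=\beta(t/(A_nB_n))$. Then \eqref{fks} holds with $s=1/(2\bar\beta)$. Since $\mu(g\ge\tau_0)\ge s$, we have $\tau_0\le2\bar\beta\mu(g)$. Also $\mu(g)\le B_n\mu_V(f)$. The elementary inequality
\begin{equation}\label{elem}
g^2\le[(g-\tau)^+]^2+2\tau g,\qquad g,\tau\ge0,
\end{equation}
and Lemma \ref{L2} now give
$$\mu_V(g^2)\le48\,t\,\E_V(g)+4A_nB_n^2\bar\beta\,\mu_V(f)^2 .$$
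Summing over $m\ge n$ and using \eqref{ims}, we find
$$\mu_V(f^2)\le96\,t\,\E_V(f)+240\lambda t\,\mu_V(f^2)+4A_nB_n^2\bar\beta\,\mu_V(f)^2 .$$
Since $240\lambda t<\frac12$, this proves \eqref{main1}.

(2) Adding a bounded function to $V$ changes only the constants in \eqref{dp}. So we may assume that $V$ is unbounded, and then $A_mB_m\to\infty$. Choose $L>0$ with $\e^{-L}\vv_n\le1/(500\lambda)$. Choose $n'\ge n$ so that $[-\log B_{n'},\log A_{n'}]$ contains an interval $I$ of length $L$. The map $\Psi(v)=v-|I\cap(-\infty,v]|$ is continuous and non-decreasing, and $v-L\le\Psi(v)\le v$. For $m\ge n'$, replacing $V$ by $\Psi(V)$ multiplies $A_m$ by $\e^{-L}$ and leaves $B_m$ unchanged. By (1), inequality \eqref{dp} holds for $\Psi(V)$, and hence for $V$.
\end{proof}

\subsection{The optimal rate function}

We now use the following condition on $\beta$.

\paragraph{(R)} There are $p>1$ and $r_0\in(0,1]$ such that $r^p\beta(r)$ is continuous and non-increasing on $(0,r_0]$.

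\medskip
\noindent It holds for $cr^{-p}$, for $\exp(c\log^\kappa(1/r))$ with $\kappa>1$, and for $\exp(cr^{-\kappa})$ with $\kappa>0$. Only the values of $\beta$ on $(0,r_0]$ will matter. In place of a growth condition on $V$ we assume:

\paragraph{(H)} There are non-increasing functions $a,b:(0,r_0]\to[1,\infty)$ such that, for each $r\in(0,r_0]$,
\begin{itemize}
\item[(H1)] $\mu(\e^V>a(r))\le1/\beta(r)$;
\item[(H2)] there is $w\in\A$ with $0\le w\le1$ and $w=1$ on $\{\e^{-V}>b(r)\}$, such that
$$\mu(w>0)\le\frac1{\beta(r)},\qquad \mu\big((\Gamma(w)-\lambda)^+\big)\le\frac1{r\beta(r)} .$$
\end{itemize}

\noindent Here $V$ need not be locally bounded, and (H2) is a weak capacity bound on the set where $\e^V$ is small. If $V$ is bounded on balls, let $R(r)=\inf\{R\ge0:T(R)\le1/\beta(r)\}$. Then (H) holds with
\begin{equation}\label{growth}
a(r)=1\vee\sup_{\rho\le R(r)}\e^V,\qquad b(r)=1\vee\sup_{\rho\le R(r)+1}\e^{-V},\qquad w=1\wedge(\rho-R(r))^+,
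\end{equation}
because $\Gamma(w)\le\lambda$. In general, define
$$\vv_*=\limsup_{u\to0}u\,a(u)b(u),\qquad
\beta_*(r)=\sup\Big\{\frac{\beta(u)}{a(u)}:\ u\in(0,r_0],\ u\,a(u)b(u)>r\Big\},$$
with $\sup\emptyset=0$. Then $\beta_*(r)<\infty$ for $r>\vv_*$.

\begin{thm}\label{T2}
Assume \eqref{sp}, {\bf(R)} and {\bf(H)}. There are a constant $C$ depending only on $p$, and a constant $C_0$ depending only on $p,r_0,\lambda,\beta$ and $b$, such that
\begin{equation}\label{main2}
\mu_V(f^2)\le Cr\,\E_V(f)+\big(C_0+C\beta_*(r)\big)\mu_V(|f|)^2,\qquad r>\vv_* .
\end{equation}
Thus \eqref{dp} holds if $\vv_*<\infty$. If $\vv_*=0$, then \eqref{spV} holds with $\beta_V(r)=C_0+C\beta_*(r/C)$.
\end{thm}

\begin{rem}
Under (R) this sharpens \eqref{main1}. Take $a,b$ from \eqref{growth} and put $c=\e^{|V(o)|}$. If $m-1<R(u)\le m$, then $u\le u_m$ and $a(u)b(u)\le cA_mB_m$. Hence $\vv_n\le t$ implies $\vv_*\le ct$ and $\beta_*(ct)\le\beta(t/(A_nB_n))$. In particular, the factor $A_nB_n^2$ in \eqref{main1} disappears.
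\end{rem}

\begin{lem}\label{L3}
Let $S$ be a measurable set with $\e^{-V}\le b$ outside $S$, where $b$ is a constant. Let $w,h\in\A$ satisfy $0\le w\le1$, $w=1$ on $S$, and $|h|\le1$. Then
$$\E(h(1-w))\le2b\,\E_V(h)+2\int_{S\cup\{h\ne0\}}\Gamma(w)\,\dd\mu .$$
\end{lem}

\begin{proof}
Put $g=h(1-w)$. Outside $S$ we use
$$\Gamma(g)\le2\Gamma(h)+2h^2\Gamma(w)\le2b\,\e^V\Gamma(h)+2h^2\Gamma(w).$$
For $x\in S$ we have $|g(x)-g(y)|\le1-w(y)=w(x)-w(y)$, so that $\Gamma(g)(x)\le\Gamma(w)(x)$.
\end{proof}

Define $r_j\downarrow0$ by $\beta(r_j)=2^j\beta(r_0)$, and put
$$\sigma_j=1/\beta(r_j),\qquad a_j=a(r_j),\qquad b_j=b(r_j),\qquad \omega_j=r_jb_j/\sigma_j .$$
Condition (R) gives
\begin{equation}\label{reg}
r_j\le2^{1/p}r_{j+1}\le2r_{j+1},\qquad \omega_{j+1}\ge2^{1-1/p}\omega_j .
\end{equation}

\begin{proof}[Proof of Theorem $\ref{T2}$]
Below, $C$ denotes constants depending only on $p$. As $p>1$, we can fix $k=k(p)$ such that $\theta:=2^{(k+1)/p-k}$ satisfies $2^{-k}+4\theta\le\frac18$. Then fix $j_0\ge k+1$ with $64\lambda r_{j_0-k-1}\le1$. Let $0\le f\in\A$. We apply Lemma \ref{L1} with $s=2^k\sigma_{j_0}$ and let its index start at $j_0$, so that $s_j=2^k\sigma_j$ for $j\ge j_0$.

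(a) \emph{The height of a slice.} We claim that
\begin{equation}\label{height}
\Delta_j^2\le\omega_j\,\E_V(f_j),\qquad j\ge j_0 .
\end{equation}
Assume $\Delta_j>0$ and put $h=f_j/\Delta_j$. Let $w$ be given by (H2) for $r=r_j$, and let $S=\{\e^{-V}>b_j\}$. Then $\mu(S)\le\mu(w>0)\le\sigma_j\le s_j$. By \eqref{slice}, Lemma \ref{L3} and (H2), the function $g=h(1-w)$ satisfies
$$\mu(g^2)\ge\frac{s_j}2-\sigma_j,\qquad \E(g)\le2b_j\E_V(h)+4\lambda s_j+\frac{2\sigma_j}{r_j}.$$
Put $u=r_{j-k-1}$. Then $\beta(u)s_j=\frac12$, $8\lambda u\le\frac18$ and $u\le2^k\theta r_j$. So \eqref{fk} yields
$$\Big(\frac12-2^{-k}\Big)s_j\le4ub_j\E_V(h)+\Big(\frac18+4\theta\Big)s_j .$$
Hence $s_j\le16ub_j\E_V(h)$, and so $\sigma_j\le16\theta r_jb_j\E_V(h)$. Since $16\theta\le1$, this proves \eqref{height}.

(b) \emph{The high slices.} Given $r>\vv_*$, let $J$ be the smallest integer $J\ge j_0$ such that $r_ia_ib_i\le r$ for all $i\ge J$. Let $j\ge J$. We split $\{f_j>0\}$ into the parts where $\e^V\le a_j$ and where $a_i<\e^V\le a_{i+1}$, $i\ge j$. By (H1), what is left is a null set. Using (H1) again and \eqref{reg}, we get
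$$\mu_V(f_j>0)\le a_js_j+\sum_{i\ge j}a_{i+1}\sigma_i\le2^k\sum_{i\ge j}a_i\sigma_i\le2^k\sum_{i\ge j}\frac r{\omega_i}\le\frac{Cr}{\omega_j}.$$
Apply \eqref{hardy} to the slices $j\ge J$, with $\nu=\mu_V$, $M_j=Cr/\omega_j$ and $\gamma=2^{1-1/p}$. Together with \eqref{height} and \eqref{slice}, it gives
\begin{equation}\label{high}
\mu_V\big([(f-\tau_J)^+]^2\big)\le Cr\,\E_V(f).
\end{equation}

(c) \emph{The low slices.} The set $\{f\ge\tau_{j_0},\ \e^{-V}\le b_{j_0}\}$ has $\mu$-measure at least $s_{j_0}-\sigma_{j_0}\ge\sigma_{j_0}$. Therefore $\tau_{j_0}\le b_{j_0}\sigma_{j_0}^{-1}\mu_V(f)$. If $J>j_0$, the minimality of $J$ and \eqref{reg} give
$$r<r_{J-1}a_{J-1}b_{J-1}\le2r_Ja_Jb_J\le2r .$$
It follows that $\omega_{J-1}\le2r\beta(r_{J-1})/a_{J-1}\le2r\beta_*(r)$. So in all cases $\sum_{j_0\le j<J}\omega_j\le Cr\beta_*(r)$. By \eqref{height}, \eqref{slice} and the Cauchy--Schwarz inequality,
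$$\tau_J=\tau_{j_0}+\sum_{j_0\le j<J}\Delta_j\le\frac{b_{j_0}}{\sigma_{j_0}}\mu_V(f)+\big(Cr\beta_*(r)\E_V(f)\big)^{1/2}.$$
Consequently,
$$2\tau_J\mu_V(f)\le r\E_V(f)+\Big(\frac{2b_{j_0}}{\sigma_{j_0}}+C\beta_*(r)\Big)\mu_V(f)^2 .$$
Combining this with \eqref{elem} and \eqref{high} proves \eqref{main2}.
\end{proof}

\subsection{Optimality and examples}

The next theorem is a converse of Theorem \ref{T2} for all data $\beta,a,b$. By decreasing $r_0$ we may assume that $\beta(r_0)\ge5$.

\begin{thm}\label{T3}
Let $\beta$ satisfy {\bf(R)} with $\beta(r_0)\ge5$, and let $a,b:(0,r_0]\to[1,\infty)$ be non-increasing. There exist a countable closed set $E\subset\R$, a probability measure $\mu$, an irreducible $q$ satisfying \eqref{lam}, and a locally bounded $V$ with $\mu(\e^V)<\infty$, such that \eqref{sp} holds for $r\le r_0$, {\bf(H)} holds, and the following are true.
\begin{itemize}
\item[$(1)$] Inequality \eqref{dp} can hold only if $C_1\ge\vv_*/80$. Thus \eqref{spV} fails if $\vv_*>0$, and \eqref{dp} and \eqref{pi} fail if $\vv_*=\infty$.
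\item[$(2)$] If $\vv_*=0$, every $\beta_V$ for which \eqref{spV} holds satisfies $\beta_V(r/160)\ge2\beta_*(r)$ for all $r>0$.
\end{itemize}
\end{thm}

\begin{proof}
(a) \emph{The form.} Let $E$ consist of $o=0$ and the points $y_j=3j$ and $x_j=3j+\sqrt{r_j}$, $j\ge1$. Give each of $x_j,y_j$ the mass $\sigma_j/4$, and give $o$ the remaining mass, which is at least $\frac12$. Put $c_j=10\sigma_j/r_j$, and define $q$ by
$$q(o,y_j)\mu(\{o\})\mu(\{y_j\})=q(y_j,x_j)\mu(\{y_j\})\mu(\{x_j\})=c_j,$$
with $q=0$ on all other pairs. This kernel is irreducible. By \eqref{reg} we have $\sum_jc_j<\infty$, and \eqref{lam} holds with $\lambda=40\vee2\sum_jc_j$. Moreover,
$$\E(f)=\sum_{j\ge1}c_jD_j,\qquad D_j:=(f(o)-f(y_j))^2+(f(y_j)-f(x_j))^2 .$$

We check \eqref{sp}. Let $J\ge0$. The atoms $o$ and $x_j,y_j$ with $j\le J$ contribute at most $N_J\mu(|f|)^2$ to $\mu(f^2)$, where $N_0=2$ and $N_J=4\beta(r_J)$ for $J\ge1$. For the other atoms we use
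$$f(x_j)^2+f(y_j)^2\le5f(o)^2+5D_j,\qquad f(o)^2\le4\mu(|f|)^2,\qquad \sum_{j\ge1}\sigma_j=\sigma_0\le\tfrac15 .$$
This gives
$$\mu(f^2)\le\frac{r_{J+1}}8\E(f)+(N_J+1)\mu(|f|)^2 .$$
For $r\in(r_{j+1},r_j]$ take $J=(j-3)^+$. Then $r_{J+1}/8\le r_{J+4}\le r$ and $N_J+1\le\beta(r_j)\le\beta(r)$. So \eqref{sp} holds for $r\le r_0$.

(b) \emph{The perturbation.} Let $\bar a_j=a_j$ if $\vv_*<\infty$, and $\bar a_j=a_j\wedge(j/r_j)$ otherwise. Set
$$V(o)=0,\qquad \e^{V(x_j)}=\bar a_j,\qquad \e^{-V(y_j)}=b_j .$$
In both cases $\bar a_j=O(j/r_j)$, so $\sum_j\sigma_j\bar a_j<\infty$ and $\mu(\e^V)<\infty$. For $r\in(r_{j+1},r_j]$, the sets $\{\e^V>a(r)\}$ and $\{\e^{-V}>b(r)\}$ lie in $F_j=\{x_i,y_i:i>j\}$. We have $\mu(F_j)=\sigma_{j+1}\le1/\beta(r)$ and $\Gamma(1_{F_j})\le\lambda$. Hence (H) holds with $w=1_{F_j}$.

(c) \emph{The test functions.} For $f=1_{\{x_j\}}$ we have $\mu_V(f)=\mu_V(f^2)=\sigma_j\bar a_j/4$ and $\E_V(f)=c_j/b_j$. So \eqref{dp} implies
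\begin{equation}\label{test}
1\le\frac{40C_1}{r_j\bar a_jb_j}+\frac{C_2\sigma_j\bar a_j}4,\qquad j\ge1 .
\end{equation}
By \eqref{reg},
\begin{equation}\label{disc}
u\,a(u)b(u)\le2r_{j+1}a_{j+1}b_{j+1},\qquad u\in(r_{j+1},r_j].
\end{equation}
Thus $\limsup_jr_j\bar a_jb_j\ge\vv_*/2$. Since $\sigma_j\bar a_j\to0$, assertion (1) follows from \eqref{test}.

Now let $\vv_*=0$, and let $u$ satisfy $u\,a(u)b(u)>r$. Let $i$ be the largest index with $r_ia_ib_i>r/2$. By \eqref{disc} it exists and $r_i<u$. By its maximality and \eqref{reg}, $r_ia_ib_i\le r$. Apply \eqref{test} with $j=i$, $C_1=r/160$ and $C_2=\beta_V(r/160)$. Since $v\mapsto v\beta(v)b(v)$ is non-increasing, we obtain
$$\beta_V(r/160)\ge\frac{2\beta(r_i)}{a_i}\ge\frac{2r_i\beta(r_i)b_i}r\ge\frac{2u\beta(u)b(u)}r\ge\frac{2\beta(u)}{a(u)} .$$
Taking the supremum over $u$ proves (2).
\end{proof}

\begin{rem}
The same construction shows that the thresholds in Theorem \ref{T1} cannot be relaxed. For $3j-2\le m\le3j$ and $j\ge2$ we have $A_m\le a_j$, $B_m\le b_j$ and $T(m-1)\le\sigma_{j-1}$. Hence $u_m\le r_{j-2}\le4r_j$, and $u_mA_mB_m\le4r_ja_jb_j$. So for each $\beta$ satisfying (R), inequality \eqref{spV} can fail when $\lim_n\vv_n$ is positive but arbitrarily small. Likewise, \eqref{pi} can fail when $u_mA_mB_m$ is unbounded but grows arbitrarily slowly.
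\end{rem}

\begin{exa}\label{E1}
Let $\beta(r)=cr^{-p}$ with $p>1$, and let $a(r)\asymp r^{-\theta_1}$ and $b(r)\asymp r^{-\theta_2}$ with $\theta_1,\theta_2\ge0$. By Theorems \ref{T2} and \ref{T3}, inequality \eqref{spV} holds for all forms and perturbations with these data if and only if $\theta_1+\theta_2<1$. The optimal rate is then
\begin{equation}\label{pow}
\beta_V(r)\asymp r^{-(p-\theta_1)/(1-\theta_1-\theta_2)},\qquad r\to0 .
\end{equation}
The threshold is analogous to Trudinger's integrability condition for non-uniformly elliptic equations \cite{Tr}.

For a concrete case, let $E=\R^D$, $\alpha\in(0,2)$, $\kappa>\alpha$ and
$$\mu(\dd x)=c(1+|x|^2)^{-(D+\kappa)/2}\dd x,\qquad q(x,y)\mu(\dd y)=|x-y|^{-D-\alpha}\dd y .$$
By \cite[Corollary 1.2(2)]{WW}, \eqref{sp} holds with $\beta(r)=c'(1\vee r^{-p})$ for an explicit $p>1$. Let $V$ be any measurable function such that, for a constant $K$,
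$$-\theta_2\frac\kappa p\log(1+|x|)-K\le V(x)\le\theta_1\frac\kappa p\log(1+|x|)+K,\qquad \theta_1+\theta_2<1 .$$
Here $R(r)\asymp r^{-p/\kappa}$. So \eqref{growth} and Theorem \ref{T2} give \eqref{spV} with the rate \eqref{pow}. Even for finite range, the formula of \cite[Theorem 2.1]{CWW} gives the numerator $p+\theta_1+2\theta_2$ in place of $p-\theta_1$ for such data.

For the present kernel and this $\beta$, the infinite range theorem of \cite{CWW} does not cover all these $V$. Take $V=-v\log(1+|x|)+{\rm const}$ with $0<v<\kappa/p$. In the notation of \cite[\S2.2]{CWW}, with $N=n_i+k_i$, one has
$$\e^{K_{n_i,k_i}}\asymp N^v,\qquad \e^{J_{n_i,k_i}}\asymp N^{2v},\qquad \zeta_{n_i}\gtrsim N^{-\kappa/p},\qquad \gamma_{n_i,k_i}\gtrsim N^{-\alpha}.$$
The last bound counts the jumps from $\{|x|\le1\}$ to $\{|y|>N+1\}$. Condition (A1) there requires $\beta^{-1}(\frac14\delta^i\e^{-J_{n_i,k_i}})\e^{K_{n_i,k_i}}\to0$, which forces $\delta^i\gtrsim N^{(p+2)v}$. Condition (A2) requires $\sum_i\zeta_{n_i}\gamma_{n_i,k_i}\delta^i<\infty$. The two are incompatible when $(p+2)v\ge\alpha+\kappa/p$, and this holds for all $v$ close to $\kappa/p$.
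\end{exa}

It remains to discuss the restriction $p>1$. Growth conditions are of interest only on unbounded spaces, and there this restriction excludes no power rate.

\begin{prp}
If \eqref{sp} holds and $T(t)>0$ for all $t$, then $\limsup_{r\to0}r\beta(r)=\infty$.
\end{prp}

\begin{proof}
Let $\phi=T^{1/4}$, and let $n$ be so large that $\phi(n-1)<\frac16$. Apply the weak type Hardy--Littlewood maximal inequality, with constant $3$, to the measure $-\dd\phi$ restricted to $(n-1,\infty)$. It provides $t\in(n,n+1)$ such that
$$\mu(\rho\ge t-\ell)^{1/4}-\phi(t+\ell)\le\ell,\qquad 0<\ell\le1 .$$
Put $\delta=\phi(t)/2$. Then $T(t+\delta)\ge T(t)/16$, and $\mu(\rho\ge t-\ell)\le(3\ell)^4$ for $\delta\le\ell\le1$. Let $w_n=1\wedge\delta^{-1}(\rho-t)^+$. We claim that $\E(w_n)\to0$.

The function $U(x)=\mu(\rho\ge\rho(x))$ satisfies $\mu(U\le s)\le s$, so $U^{-1/2}$ is integrable. If $\rho(x)\ge t-1$, put $\ell=\delta\vee(t-\rho(x))$. Then $|w_n(x)-w_n(y)|\le1\wedge(d(x,y)/\ell)$ for all $y$, whence
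$$\Gamma(w_n)(x)\le\lambda\ell^{-2}\le9\lambda U(x)^{-1/2}.$$
If $\rho(x)<t-1$, then
$$\Gamma(w_n)(x)\le\int_{\{y:\,d(x,y)>1,\ \rho(y)>n\}}q(x,y)\,\mu(\dd y)\le\lambda .$$
The claim follows by dominated convergence.

Suppose that $\beta(r)\le c/r$ for small $r$. For large $n$, \eqref{fk} with $r=2cT(t)$ gives
$$T(t)/16\le\mu(w_n^2)\le4cT(t)\E(w_n).$$
This contradicts $\E(w_n)\to0$.
\end{proof}

On bounded spaces, Theorem \ref{T2} is false for $p=1$.

\begin{exa}
Let $E=\{0\}\cup\{z_j=2^{-j}:j\ge1\}$ and $\mu(\{z_j\})=2^{-j}$. Let $q(z_j,z_i)=2^{i+j}$ if $j$ is odd and $|i-j|=1$, and $q=0$ otherwise. Then \eqref{lam} holds and $\E(f)=\sum_j(f(z_{j+1})-f(z_j))^2$. From $f(z_j)^2\le2f(z_J)^2+2(j-J)\E(f)$ for $j>J$ we get
$$\mu(f^2)\le2^{2-J}\E(f)+3\cdot2^J\mu(|f|)^2,\qquad J\ge1 .$$
So \eqref{sp} holds with $\beta(r)=24/r$ for $r\le1$. Let $\e^{V(z_j)}=2^jj^{-3/2}$ for even $j$, and let $V=0$ elsewhere. Then $\E_V=\E$. For small $r$, (H) holds with $b=1$, $w=0$ and $a(r)=Cr^{-1}\log^{-3/2}(1/r)$, so that $\vv_*=0$. However, the functions $f(z_j)=(j-N)^+\wedge N$ satisfy $\E_V(f)=N$, $\mu_V(f^2)\ge cN^{3/2}$ and $\mu_V(f>0)\to0$ as $N\to\infty$. Hence \eqref{dp} fails.
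\end{exa}

Optimality in Theorem \ref{T3} refers to the class of all forms with the given data, and an individual form may behave better. For a rate such as $r^{-1}\log(1/r)$, which does not satisfy (R), Theorem \ref{T1} still applies, but we do not determine the optimal $\beta_V$.

\section{Perturbations of the weak Poincar\'e inequality}

Suppose now that the weak Poincar\'e inequality of \cite{RW} holds:
\begin{equation}\label{wp}
\mu(f^2)\le\tilde\beta(s)\E(f)+s\|f\|_\infty^2,\qquad s>0,\ \mu(f)=0 .
\end{equation}
In \cite[Theorem 3.1]{CWW} it is transferred to $\E_V$ under a condition linking the growth of $V$ with $\tilde\beta$ and with the tails of $\mu$ and $q$. Lemma \ref{L3} shows that no such condition is needed. Let $B_n$ be as in \S2.1, and put $w_n=1\wedge(\rho-n)^+$.

\begin{thm}
Assume \eqref{wp}. Let $V$ be bounded below on balls, with $\mu(\e^V)=1$. Then
$$\mu_V(f^2)\le\tilde\beta_V(r)\E_V(f)+r\|f\|_\infty^2,\qquad r>0,\ \mu_V(f)=0 .$$
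Here $\tilde\beta_V(r)<\infty$ is the infimum of $2LB_n\tilde\beta(s)$ over all $L,s>0$ and $n\ge1$ such that
\begin{equation}\label{wc}
4\mu_V(\e^V>L)+L\big(4s+4T(n)+2\tilde\beta(s)\E(w_n)\big)\le r .
\end{equation}
\end{thm}

\begin{proof}
We have $(w_n(x)-w_n(y))^2\le1\wedge d(x,y)^2$ and $w_n\to0$ pointwise. So $\E(w_n)\to0$ by \eqref{lam} and dominated convergence. Therefore \eqref{wc} can be achieved by choosing first $L$, then $s$, and then $n$.

Let $|f|\le1$ and $\mu_V(f)=0$. Put $g=f(1-w_n)$ and $c=\mu(g)$, so that $|c|\le1$. By \eqref{wp} and Lemma \ref{L3} with $S=\{\rho\ge n+1\}$,
$$\mu((g-c)^2)\le2\tilde\beta(s)\big(B_n\E_V(f)+\E(w_n)\big)+4s .$$
Since $f=g$ on $\{\rho\le n\}$ and $|f-c|\le2$, we also have
$$\mu_V(f^2)\le\mu_V((f-c)^2)\le L\big\{\mu((g-c)^2)+4T(n)\big\}+4\mu_V(\e^V>L).$$
The two estimates and \eqref{wc} complete the proof.
\end{proof}

\end{document}
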